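\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfc}{\mathfrak{C}}
\newcommand{\mfd}{\mathfrak{D}}
\newcommand{\mfl}{\mathfrak{L}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vx}{\vec{x}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nor}[1]{|\!|\!|#1|\!|\!|}
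\newcommand{\Lone}{L^{(1)}}
\newcommand{\Lsh}{L^{(1)}_{\sharp}}

\title{Mass Gap, Integrable Detectors and Existence of Particles\\ down to Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A quantum field theory has a non-trivial particle content if detectors, distributed over all of space, still respond at asymptotic times. Buchholz proposed to derive this property from the existence of a stress-energy tensor \cite{Bu94}. Dybalski obtained such a theorem in his thesis under an additional integrability assumption, Condition~$\Lone$. To reach the algebra $\mfc$ of detectors on which particle weights are defined, he needed the stronger Condition~$\Lsh$ \cite[Theorems 2.3.2, 2.3.3]{Dy08}. He verified both conditions for the massive scalar free field. He expected the first to be typical of massive theories, and the second to be too restrictive for theories with charged particles.

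We prove that in a vacuum representation \emph{both conditions are equivalent to a mass gap, in every space dimension $s\geq2$}. For $s=1$ this is false, so the range of dimensions is optimal. In particular, the existence theorem holds in its stronger form with no integrability hypothesis. Our estimate is also uniform: the detector may be chosen differently at each point of space. We use no phase space condition, isolated mass shell or Lorentz covariance.

The critical case is $s=2$. One has to exclude states of bounded energy which differ from the vacuum in arbitrarily large regions. Positivity of energy controls the Dirichlet integral of expectation values of local observables. In the plane this is not enough, since a function may equal one on a large disc, vanish at infinity and have an arbitrarily small Dirichlet integral. We use the gap to construct a chain of detectors of geometrically growing size, each of which responds whenever its predecessor does. Following this chain to infinity by an adaptive measurement, we show that a responding detector requires energy at least of order $\sqrt\theta$ from a sector of opening angle $\theta$. As $J$ detectors can be given disjoint sectors with $\theta$ of order $1/J$, the number of responding detectors is bounded.

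\subsection{Integrable Observables in Literature}

Detectors were introduced by Araki and Haag \cite{AH67} as almost local observables annihilating the vacuum, and their space integrals were studied on scattering states. Integrability on all states of bounded energy was proved by Buchholz \cite{Bu90} for operators $B^*B$ with $B$ almost local and energy-decreasing. This is the basis of the theory of particle weights \cite{BPS91,Po04}. It does not cover a time average of the energy density, and Conditions~$\Lone$, $\Lsh$ were designed to fill this gap; see also \cite{Dy10}. The later convergence results for detectors \cite{DG14,Kr23} start from an isolated mass shell, so they presuppose particles. The vacuum at spacelike infinity was constructed for massive one-particle representations in \cite{BF82}, and under timelike asymptotic abelianess in \cite{BWa92}. Uniqueness of the energetically accessible vacuum was derived from phase space conditions in \cite[Chapter 3]{Dy08}.

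\subsection{Overview of this Work}

Section~\ref{results} states the results and reduces them to Theorem~\ref{detectors}. Section~\ref{probes} contains the measurement argument outlined above. Section~\ref{integrability} turns it into an integrability bound, and Section~\ref{verification} completes the verification of Condition~$\Lsh$. Section~\ref{conclusions} lists the questions which we do not settle. The appendix treats $s=1$.

\subsection{Technical Background}\label{background}

Let $\mathcal O\mapsto\mfa(\mathcal O)$ be an isotonous, local net of von Neumann algebras on $\hil$ over $\real^{s+1}$, with global $C^*$-algebra $\mfa$. It is covariant under translations $U(y)=e^{i(Hy^0-\vec P\vec y)}$, whose spectrum lies in the closed forward light cone $\overline V_+$. There is an invariant unit vector $\Omega$, cyclic for $\mfa$, and $\om_0=(\Omega|\,\cdot\,\Omega)$.

\begin{itemize}
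\item \textbf{Translates.} We set $|y|=|y^0|+|\vec y|$, write $\mfa(r)$ for the algebra of the double cone $\{|y|<r\}$, and put $\mfa_{\rm c}(r)=\mfa(r)\cap\ker\om_0$. Further, $A(y)=U(y)AU(y)^*$. Smearing in spacetime with $f$, or in time with $g$, is denoted by $A(f)$, $A(g)$. With $\hat g(p)=\int e^{ipt}g(t)dt$ we have $A(g)\Omega=\hat g(H)A\Omega$. The transform $\hat f$ is defined analogously, using the Minkowski product.

\item \textbf{Derivatives.} We put $\Lip(A)=\sup_{y\ne0}\|A(y)-A\|/|y|$. We say that $A$ is $C^1$ if $y\mapsto A(y)$ is continuously differentiable in norm, and write $\pa_nA$ for the derivative in direction $n$. Such an $A$ preserves the domain of $K_n=n^0H-\vec n\vec P$, and $[K_n,A]=-i\pa_nA$. For $n_{j,\pm}=\frac12(1,\pm\vec e_j)$ we have $0\leq K_{n_{j,\pm}}\leq H$ and $\pa_j=\pa_{n_{j,+}}-\pa_{n_{j,-}}$.

\item \textbf{Bounded energy.} $P_E$ is the spectral projection of $H$ for $[0,E]$. The space $\TT_E$ consists of the normal functionals $\vp=\vp(P_E\,\cdot\,P_E)$, and $\TT_{E,1}$ is its unit ball. $S_E$ is the set of states in $\TT_E$, and $\overline S_E$ its weak$^*$ closure in $\mfa^*$. The Arveson spectrum of an operator is its energy-momentum transfer \cite{Ar82}. If $f$ is a real Schwartz function with $\hat f(k)=1$ for $|k|\leq3E$, then
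\begin{equation}\label{regular}
P_EC(f)P_E=P_ECP_E,\qquad \Lip(C(f))\leq c_f\|C\|.
\end{equation}

\item \textbf{Almost local observables.} Let $d_r(C)$ be the norm distance from $C$ to $\mfa(r)$. For $\rho\geq1$ and $p\in\nat$ we set
\[
\nor{C}_{\rho,p}=\max\Big\{\|C\|,\ \sup_{r\geq\rho}\rho^{-p}r^{2p}d_r(C)\Big\},
\]
and omit $p$ when it is fixed. These norms increase with $p$, and $C$ is almost local if they are all finite. For $\rho'\geq\rho$ and any Schwartz function $f$, of time or of spacetime,
\begin{equation}\label{norms}
\begin{gathered}
\nor{C}_{\rho'}\leq\max\{\|C\|,(\rho/\rho')^p\nor{C}_\rho\},\\
\nor{CC'}_\rho\leq3\nor{C}_\rho\nor{C'}_\rho,\qquad
\nor{C(f)}_{2\rho}\leq c_{f,p}\nor{C}_\rho .
\end{gathered}
\end{equation}
The second bound follows from $d_r(CC')\leq\|C\|d_r(C')+2d_r(C)\|C'\|$, and the third from $d_r(C(f))\leq\|f\|_1d_{r/2}(C)+\|C\|\int_{|y|>r/2}|f|$. We denote by $\mfd$ the $*$-algebra of all almost local $C$ with $C\Omega=C^*\Omega=0$.

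\item \textbf{Particle content.} The space $\mfa^{(1)}$ of integrable observables consists of those $C\in\mfa$ for which
\[
\|C\|_{E,1}=\sup_{\vp\in\TT_{E,1}}\int d^sx\,|\vp(C(\vx))|
\]
is finite for all $E$. These seminorms define its topology. An operator is energy-decreasing if its Arveson spectrum is disjoint from $\overline V_+$. The almost local, energy-decreasing operators generate a left ideal $\mfl$ of $\mfa$, and $\mfc=\operatorname{span}\mfl^*\mfl$ is contained in $\mfa^{(1)}$ by \cite{Bu90}. The asymptotic functionals of $\vp\in\TT_E$ are the weak$^*$ limit points, as $t\to\infty$, of $\sigma^{(t)}_\vp(C)=\int d^sx\,\vp(C(t,\vx))$.
\end{itemize}

\section{Mass Gap and Existence of Particles}\label{results}

We put $R=(1+H)^{-1}$. For $\mu>0$ let $\mathcal G_\mu$ be the set of $g\in S(\real)$ with $\supp\hat g\subset(-\mu,\mu)$. We compare three conditions, each with parameter $\mu$. The last two are those of \cite[Section 2.3]{Dy08}.
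\begin{itemize}
\item[] \textbf{Condition $M$:} $H\geq\mu$ on the orthogonal complement of $\Omega$.
\item[] \textbf{Condition $\Lone$:} For all $g\in\mathcal G_\mu$, $r>0$ and $A\in\mfa_{\rm c}(r)$,
\begin{itemize}
\item[(a)] $A(g)\in\mfa^{(1)}$;
\item[(b)] $\|A(g)\|_{E,1}\leq c_{l,E,r,g}\|R^lAR^l\|$ for all $l,E\geq0$.
\end{itemize}
\item[] \textbf{Condition $\Lsh$:} Condition $\Lone$ holds, and each such $A(g)$ lies in the closure of $\{C(g)\,|\,C\in\mfc\}$ in $\mfa^{(1)}$.
\end{itemize}

\begin{theorem}\label{main}
Let $s\geq2$ and $\mu>0$. Then Conditions $M$, $\Lone$\,(a), $\Lone$ and $\Lsh$ are equivalent. For $s=1$, Condition $M$ does not imply Condition $\Lone$\,(a).
\end{theorem}

The substance of the theorem is in the following statement about arbitrary detectors.

\begin{theorem}\label{detectors}
Let $s\geq2$ and suppose that Condition $M$ holds.
\begin{itemize}
\item[(a)] For every $E$ there are $p$ and $c$ such that, for all $\rho\geq1$, $\vp\in\TT_{E,1}$ and all families $C_x\in\mfd$,
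\[
\sum_{x\in\ZZ^s}|\vp(C_x(x))|\leq c\,\rho^s\sup_x\nor{C_x}_{\rho,p}.
\]
In particular $\|C\|_{E,1}\leq c\rho^s\nor{C}_{\rho,p}$ for $C\in\mfd$.
\item[(b)] $\mfd$ is contained in the closure of $\mfc$ in $\mfa^{(1)}$.
\item[(c)] Part (b) of Condition $\Lone$ holds.
\end{itemize}
\end{theorem}

The integral bound in (a) follows from the lattice bound by translating $\vp$ over the unit cube. The rest is proved in Sections~\ref{probes}--\ref{verification}. We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Assume Condition $M$, and let $A\in\mfa_{\rm c}(r)$, $g\in\mathcal G_\mu$. Pick $g_1\in\mathcal G_\mu$ with $\hat g_1=1$ on $\supp\hat g$. Then $A(g)$ and $A(g_1)$ belong to $\mfd$, and $\|A(g)-C(g)\|_{E,1}\leq\|g\|_1\|A(g_1)-C\|_{E,1}$ for $C\in\mfc$. So Theorem~\ref{detectors} gives Condition~$\Lsh$, which contains the other two.

Conversely, assume $\Lone$\,(a). For $0<\eps<1$ put $\Phi_\eps=\int_{[0,\eps]^s}U(\vx)A(g)\Omega\,d^sx\in P_\mu\hil$. Testing with the functionals $(\Psi|\,\cdot\,\Omega)$, we get $\|\sum_{i=1}^N\pm U(x_i)\Phi_\eps\|\leq\|A(g)\|_{\mu,1}$ for distinct $x_i\in\ZZ^s$ and all signs. Averaging the square over the signs gives $N\|\Phi_\eps\|^2\leq\|A(g)\|^2_{\mu,1}$ for all $N$. Hence $\Phi_\eps=0$ for all $\eps$, and $\hat g(H)A\Omega=0$. The vectors $A\Omega$ are dense in $\Omega^\perp$, so Condition $M$ follows. The case $s=1$ is Proposition~\ref{line}.
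\end{proof}

\begin{corollary}\label{uniform}
Let $s\geq2$ and suppose that Condition $M$ holds. For $E\geq0$ and $g\in\mathcal G_\mu$ there is $c$ such that, for all $\vp\in\TT_{E,1}$ and $r\geq1$,
\[
\int d^sx\,\sup_A|\vp(A(g)(\vx))|\leq cr^s,\qquad \int d^sx\,\sup_A|\vp(A(\vx))|^2\leq cr^s,
\]
where $A$ runs through the unit ball of $\mfa_{\rm c}(r)$. Moreover, $\om_0$ is the only state in the weak$^*$ closure of $\TT_{E,1}$ which is invariant under space translations.
\end{corollary}

In the terminology of \cite{Dy08}, the point-continuous subspace is trivial and the standing assumption on the vacuum, Condition~$V$, holds.

\begin{proof}
By \eqref{norms}, $\nor{A(g)}_{2r}\leq c$. Theorem~\ref{detectors}\,(a) gives the first bound with a sum over $\ZZ^s$ in place of the integral. For the second, choose a real $\hat h\in C_0^\infty(-\infty,\mu)$ with $\hat h(p)+\hat h(-p)=1$ on $[-E,E]$. The operators $B_1=A(h)$ and $B_2=A^*(h)$ annihilate $\Omega$, and $P_EAP_E=P_E(B_1+B_2^*)P_E$. Thus for unit vectors $\Psi_1,\Psi_2\in P_E\hil$,
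\[
|(\Psi_2|A(x)\Psi_1)|^2\leq2\sum_{i=1,2}(\Psi_i|(B_i^*B_i)(x)\Psi_i).
\]
As $B_i^*B_i\in\mfd$ and $\nor{B_i^*B_i}_{2r}\leq c$, the second lattice bound follows, for general $\vp$ by convexity. Translating $\vp$ over the unit cube gives the integrals. Finally, the bound on $\sum_x|\vp(A(x))|^2$ passes to weak$^*$ limits, and so an invariant limit vanishes on every $\mfa_{\rm c}(r)$.
\end{proof}

For the existence of particles we use the following assumption.
\begin{itemize}
\item[] \textbf{Condition $T$:} There are a form $T^{00}$ and operators $A_i\in\mfa_{\rm c}(1)$ with $\|R^l(A_i-T^{00})R^l\|\to0$ for some $l$. For some $g\in\mathcal G_\mu$, all $E$ and all $\vp\in\TT_E$, one has $\int d^sx\,\vp(T^{00}(g)(\vx))=\vp(H)$.
\end{itemize}
The condition of the same name in \cite{Dy08} implies this one, because pointlike fields with vanishing vacuum expectation value have the stated approximation property \cite{Bo05}.

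\begin{corollary}\label{particles}
Let $s\geq2$ and suppose that Conditions $M$ and $T$ hold. For all $E\geq0$ and $\eps>0$ there is $C\in\mfc$ with
\[
|\sigma_\vp^{(t)}(C)-\vp(H)|\leq\eps\|\vp\|,\qquad\vp\in\TT_E,\ t\in\real .
\]
Hence, if $\vp(H)\neq0$, every asymptotic functional of $\vp$ is non-zero on $\mfc$. This applies to every state of bounded energy other than $\om_0$.
\end{corollary}

\begin{proof}
We argue as in \cite[Theorem 2.3.3]{Dy08}. By Theorem~\ref{detectors}\,(c) and Fatou's lemma, $\|A_i(g)-T^{00}(g)\|_{E,1}\to0$. By Theorem~\ref{detectors}\,(b) there is then $C\in\mfc$ with $\|C-T^{00}(g)\|_{E,1}\leq\eps$. Now apply Condition $T$ to the time translates of $\vp$.
\end{proof}

From here on, except in the appendix, we assume $s\geq2$ and Condition $M$, and we choose units such that $\mu=1$. (The spacing of the lattice in Theorem~\ref{detectors} is immaterial, as a bounded shift can be absorbed into $C_x$.) Constants $c$ may change from line to line. The phrase ``for large $\rho$'' means for all integers $\rho$ above a threshold. Constants and thresholds depend on $s$ and on the numbers and test functions fixed beforehand. Unless stated otherwise, they do not depend on the operators or states.

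\section{Probes and Coincidence Measurements}\label{probes}

\subsection{Construction of Probes}

We fix $a=100$ and let $\chi$ be the characteristic function of $[0,11/2]$.

\begin{definition}
A \emph{probe of size $\rho$} is a $C^1$ operator $X\in\mfa(\rho)$ with $0\leq X\leq6$ such that, for all $|n|\leq1$,
\[
\|\pa_nX\|\leq a/\rho,\qquad\|[X,\pa_nX]\|\leq a^2/\rho^2,\qquad\om_0(\chi(X))\leq e^{-\rho/a}.
\]
A \emph{slow detector of size $\rho$} is an operator $Q\in\mfa(\rho)$ with $0\leq Q\leq1$, $\Lip(Q)\leq\rho^{-3/4}$ and $\om_0(Q)\leq1/\rho$.
\end{definition}

One may think of $\rho X$ as a truncated distance to the nearest excitation. The essential requirement is the second one, which improves on the trivial bound by a factor $1/\rho$. It is met by taking logarithms.

\begin{lemma}\label{log}
Let $Z$ be a positive, invertible $C^1$ operator with $\pm\pa_nZ\leq Z$. Then $\|\pa_n\log Z\|\leq1$ and $\|[\log Z,\pa_n\log Z]\|\leq\pi$.
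\end{lemma}

\begin{proof}
Put $D=Z^{-1/2}(\pa_nZ)Z^{-1/2}$, so that $\|D\|\leq1$. With $\beta(t)=\frac\pi2\cosh^{-2}(\pi t)$ there holds the known identity (cf.\ \cite{SBT17})
\[
\pa_n\log Z=\int_0^\infty\frac{Z^{1/2}}{Z+\lambda}\,D\,\frac{Z^{1/2}}{Z+\lambda}\,d\lambda=\int\beta(t)Z^{it}DZ^{-it}dt .
\]
For $Z$ with finite spectrum the second equality amounts to $\int\beta(t)e^{it\tau}dt=\frac{\tau/2}{\sinh(\tau/2)}$. It extends to all $Z$ by norm continuity at fixed $D$. Since $\int\beta=1$, the first bound follows. Integration by parts gives $[\log Z,\pa_n\log Z]=i\int\beta'(t)Z^{it}DZ^{-it}dt$, and $\int|\beta'|=\pi$.
\end{proof}

\begin{lemma}\label{amplify}
For large $\rho$ and any slow detector $Q$ of size $\rho$ there is a probe $X$ of size $6\rho$ with
\begin{equation}\label{dominate}
X\leq\tfrac13+96(1-Q)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be the $\rho$-fold convolution of the uniform probability density on $[-3,3]$. It is supported in $[-3\rho,3\rho]$, has variance $3\rho$, and $|\hat w(p)|\leq3^{-\rho}$ for $|p|\geq1$. The self-adjoint operator $B=Q(w)-\om_0(Q)$ lies in $\mfa(4\rho)$ and has norm at most one. By the gap and the properties of $Q$,
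\[
\|B\Omega\|\leq3^{-\rho},\qquad\|B-Q\|\leq\sqrt3\,\rho^{-1/4}+\rho^{-1}.
\]
Let $v(y)=\gamma\,(e^{-|y|}-e^{-2\rho})_+$, where $\gamma$ is chosen so that $\int v=1$; it is bounded in $\rho$. We set
\[
Z=\tfrac12B^2(v)+e^{-\rho}\in\mfa(6\rho),\qquad X=-\frac6\rho\log Z .
\]
Then $e^{-\rho}\leq Z\leq1$, so $0\leq X\leq6$. As $v$ is Lipschitz with compact support, $Z$ is $C^1$. For $|n|\leq1$ we have $|\pa_nv|\leq v+\gamma e^{-2\rho}$ on the support of $v$, whence
\[
\pm\pa_nZ\leq\tfrac12B^2(v)+c\rho^{s+1}e^{-2\rho}\leq Z .
\]
Lemma~\ref{log} gives $\|\pa_nX\|\leq6/\rho$ and $\|[X,\pa_nX]\|\leq36\pi/\rho^2$. Moreover $\chi(X)\leq e^{11\rho/12}Z$ and $\om_0(Z)\leq2e^{-\rho}$, so $\om_0(\chi(X))\leq2e^{-\rho/12}$. Thus $X$ is a probe of size $6\rho$.

The first moment of $v$ is bounded, so $\delta=\|2Z-Q^2\|\leq c\rho^{-1/4}$. Considering separately the spectrum of $Z$ above and below $1/4$, we obtain
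\[
X\leq\frac6\rho\log4+24(1-2Z)^2\leq\frac6\rho\log4+48\delta+24(1-Q^2)^2 .
\]
Since $(1-Q^2)^2\leq4(1-Q)^2$, this proves \eqref{dominate}.
\end{proof}

The lemma can be iterated. For a self-adjoint $C^1$ operator $Y$ and $V=e^{iY}$, Duhamel's formula gives $-iV^*\pa_nV=\int_0^1e^{-i\tau Y}(\pa_nY)e^{i\tau Y}d\tau$. Therefore
\begin{equation}\label{duhamel}
\|\pa_nV\|\leq\|\pa_nY\|,\qquad\|-iV^*\pa_nV-\pa_nY\|\leq\tfrac12\|[Y,\pa_nY]\| .
\end{equation}
By Fourier inversion, $\phi(X)$ is $C^1$ with $\|\pa_n\phi(X)\|\leq c_\phi/\rho$ for any $\phi\in C_0^\infty(\real)$, $|n|\le 1$ and any probe $X$ of size $\rho$. Fix such a $\phi$ with $0\leq\phi\leq1$, equal to one on $[0,5]$ and to zero on $[11/2,\infty)$. For large $\rho$, the operator $\phi(X)$ is a slow detector. Starting from $X^{(0)}=X$ we thus obtain probes $X^{(k)}$ of sizes $\rho_k=6^k\rho$ with
\begin{equation}\label{chain}
X^{(k+1)}\leq\tfrac13+96\big(1-\phi(X^{(k)})\big)^2 .
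\end{equation}

\subsection{Energy and Dirichlet Integrals}

In the rest of this section we write points of space as $(x,z)\in\real^2\times\real^{s-2}$. The next lemma is a second-order variation argument, of the kind familiar from \cite{LSM61}. Its constant does not depend on the sizes of the probes.

\begin{lemma}\label{gradient}
Let $X_i$ be finitely many probes of sizes $\rho_i$, let $z_i\in\real^{s-2}$, and let $D_i\subset\real^2$ be compact sets with $\operatorname{dist}(D_i,D_j)>\rho_i+\rho_j$ for $i\neq j$. Let $\om$ be given by a unit vector in the domain of $H$, and put $u_i(x)=\om(X_i(x,z_i))$. Then
\[
\sum_i\int_{D_i}|\nabla u_i|^2\,d^2x\leq144\,a^2\,\om(H).
\]
\end{lemma}

\begin{proof}
Let $n$ be one of $n_{1,\pm},n_{2,\pm}$. Choose $\zeta_i\in[0,3\rho_i)^2$ and put $Y=\sum_{i,x}\tau_{i,x}X_i(x,z_i)$, where $x$ runs through $D_i\cap(\zeta_i+3\rho_i\ZZ^2)$ and $\tau_{i,x}\in\real$. Different terms are localized at positive spacelike distance, so only the diagonal terms contribute to $[Y,\pa_nY]$. With $V=e^{iY}$ we get from \eqref{duhamel}
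\[
0\leq\om(V^*K_nV)\leq\om(H)+\sum_{i,x}\Big(\tau_{i,x}\,\om(\pa_nX_i(x,z_i))+\frac{a^2\tau_{i,x}^2}{2\rho_i^2}\Big).
\]
Minimization over the $\tau_{i,x}$ yields $\sum_{i,x}\rho_i^2\,\om(\pa_nX_i(x,z_i))^2\leq2a^2\om(H)$. Averaging over the $\zeta_i$, we find $\sum_i\int_{D_i}\om(\pa_nX_i(x,z_i))^2d^2x\leq18a^2\om(H)$. Finally, $|\nabla u_i|^2$ is at most twice the sum of the integrands for the four choices of $n$.
\end{proof}

A lower bound on Dirichlet integrals is provided by the classical length-area method.

\begin{lemma}\label{capacity}
Let $u\in C^1(\real^2)$ satisfy $|\nabla u|\leq a/\rho$. Let $i,t\in\nat$, $\ell=6^t\rho$, and suppose that $u(i\ell,0)-u(0,0)\geq1$. Then the integral of $|\nabla u|^2$ over $D=[0,i\ell]\times[-\ell,\ell]$ is at least $c/(i+t)$, with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Put $b(\xi)=\min(\xi,\ell,i\ell-\xi)$. The paths $\xi\mapsto(\xi,\sigma b(\xi))$, $|\sigma|\leq1$, join the two points within $D$ and have speed at most $\sqrt2$. The parts with $b<\rho/(6a)$ change $u$ by at most $\sqrt2/3<1/2$. We integrate $|\nabla u|$ along the remaining part, average over $\sigma$ and use the Cauchy-Schwarz inequality. This gives
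\[
\frac14\leq\int_D|\nabla u|^2\cdot\int_{b\geq\rho/(6a)}\frac{d\xi}{b(\xi)}\leq\big(i+2\log(6^{t+1}a)\big)\int_D|\nabla u|^2 .\qedhere
\]
\end{proof}

\subsection{Key Proposition}

\begin{proposition}\label{key}
There is a constant $c_0$ with the following property. For every $J\in\nat$ there is $M\in\nat$ such that, for large $\rho$,
\begin{equation}\label{keybound}
\sum_{j=1}^J\big(2-X_j(\vx_j)\big)\leq c_0\sqrt J\,(1+H)
\end{equation}
as forms on the domain of $H$. Here $X_j$ are any probes of size $\rho$, and $\vx_j$ are any points whose projections on some coordinate plane have mutual distances at least $M\rho$. In particular, if $\sqrt J\geq c_0(1+E)$, then
\begin{equation}\label{oneoff}
\max_j\om(X_j(\vx_j))\geq1\qquad\text{for all }\om\in\overline S_E .
\end{equation}
\end{proposition}

\begin{proof}
Put $T=\lceil\sqrt J\,\rceil+1$ and $M=32\cdot6^{T+1}J$. We may assume that $\vx_j=(x_j,z_j)$ with $|x_i-x_j|\geq M\rho$. The vectors $A\Omega$, with $A$ local and $C^1$, form a dense subspace of the domain of $H$, invariant under $e^{itH}$, and hence a core. So it suffices to prove \eqref{keybound} for a unit vector $\Psi=A\Omega$ of this form.

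\medskip\noindent\emph{Step 1: Disjoint sectors.} Let $e_j,\nu_j\in\real^2$ be the unit vectors with polar angles $j/J$ and $(j+\frac12)/J+\frac\pi2$. Then $\nu_i\cdot e_i\leq-1/(3J)$, while $\nu_i\cdot e_j\geq1/(3J)$ for $j>i$. We renumber the points, choosing $x_1,x_2,\dots$ in turn, so that $\nu_i\cdot x_i\leq\nu_i\cdot x_j$ for $j>i$. For $i<j$ and $\xi,\xi'\geq0$, the distance $d$ between $x_i+\xi e_i$ and $x_j+\xi'e_j$ then satisfies $d\geq(\xi+\xi')/(3J)$. Also $M\rho\leq d+\xi+\xi'\leq4Jd$. Thus $d\geq M\rho/(8J)+(\xi+\xi')/(6J)$, and the sets
\[
\Gamma_j=\Big\{x_j+\xi e_j+\zeta\ \Big|\ \xi\geq0,\ |\zeta|<\frac{M\rho}{16J}+\frac\xi{6J}\Big\}
\]
are pairwise disjoint.

\medskip\noindent\emph{Step 2: The measurement along one ray.} Fix three non-negative smooth functions, supported in $[-1,3]$, $[2,5]$ and $[4,7]$, whose squares add up to one on $[0,6]$. To \emph{measure} a probe means to apply one of these functions of it to the vector. We call the three outcomes \emph{low}, \emph{medium} and \emph{high}.

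Fix $j$, and let $X^{(k)}$ be the chain \eqref{chain} starting from $X_j$. Position $\xi$ refers to the point $(x_j+\xi e_j,z_j)$. We first measure $X^{(0)}$ at position $0$. If the outcome is not low, we abandon the ray. Otherwise we set $\xi_1=0$, $t_1=T$ and proceed in stages $k=1,2,\dots$.

In stage $k$ we put $\ell_k=6^{t_k}\rho_k$ and measure $X^{(k)}$ at the positions $\xi_k+i\ell_k$, $i=1,\dots,72J$, one after another. We end the stage early at the first outcome which is not low. Let $\xi_{k+1}$ be the last position measured. There are three cases.
\begin{itemize}
\item All outcomes are low. We continue with $t_{k+1}=t_k$.
\item The last outcome is medium. We put $t_{k+1}=t_k-1$. If $t_{k+1}=1$, the ray is \emph{complete}. Otherwise we continue.
\item The last outcome is high. Then the ray is \emph{complete}.
\end{itemize}

In every stage which is carried out we have $2\leq t_k\leq T$, so $\ell_k\geq36\rho_k$. Hence each measurement is spacelike to all earlier ones on the ray. The step length changes only after a stage of $72J$ steps, and then by the factor $6$. Therefore
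\[
2\ell_k\leq2\ell_1+\frac{\xi_k}{6J}=\frac{M\rho}{16J}+\frac{\xi_k}{6J}.
\]
Let $D_k$ be the rectangle of half-width $\ell_k$ whose axis is the segment from $\xi_k$ to $\xi_{k+1}$. By the last bound, its closed $\rho_k$-neighbourhood lies in $\Gamma_j$. In particular, measurements on different rays commute. For $k'\geq k+2$ we also have
\begin{equation}\label{apart}
\operatorname{dist}(D_k,D_{k'})\geq\ell_{k'-1}\geq6\rho_{k'}>\rho_k+\rho_{k'}.
\end{equation}

\medskip\noindent\emph{Step 3: Probabilities and energy cost.} We interrupt the procedure after stage $N$. For a sequence of outcomes $h$ on one ray, let $F_h$ be the product of the operators applied. Its factors are commuting positive contractions, and $\sum_hF_h^2=1$.

The low function equals one on $[0,2]$. So the ray $j$ is abandoned with probability at most $\frac12(\Psi|X_j(\vx_j)\Psi)$. At most $(72J+1)^N$ sequences $h$ are neither abandoned nor complete. For each of them, $F_h^2$ is dominated by $\chi(X^{(N)})$ at a position $\xi_{N+1}\geq36\rho_N$. If $N$ is large enough, this projection commutes with $A$, so $\|F_h\Psi\|^2\leq\|A\|^2\exp(-6^N\rho/a)$. The probability $\pi_j$ that the ray $j$ is complete therefore satisfies
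\begin{equation}\label{probability}
\liminf_{N\to\infty}\pi_j\geq1-\tfrac12(\Psi|X_j(\vx_j)\Psi).
\end{equation}

Let $F_1,F_2,F_3$ be the three operators of a single measurement of $X^{(k)}$. Then $\sum_bF_bHF_b=H+\sum_bF_b[H,F_b]\leq H+c/\rho_k$. Along any sequence of outcomes on all rays, these increments add up to at most $cJ^2/\rho$, which is less than one for large $\rho$. With $\mathbf h=(h_1,\dots,h_J)$ and $\Psi_{\mathbf h}=F_{h_1}\cdots F_{h_J}\Psi$, we obtain
\begin{equation}\label{cost}
\sum_{\mathbf h}(\Psi_{\mathbf h}|H\Psi_{\mathbf h})\leq(\Psi|H\Psi)+1 .
\end{equation}

\medskip\noindent\emph{Step 4: A complete ray carries energy.} Let $\Psi_{\mathbf h}\neq0$ and let $\om$ be the state which it defines. As all the operators applied commute, $\Psi_{\mathbf h}$ lies in the range of each of them. Consider a complete ray $j$ and put $u_k(x)=\om(X^{(k)}(x,z_j))$. At a position measured in stage $k$ we have $u_k\leq3$, $u_k\geq2$ or $u_k\geq4$, if the outcome was low, medium or high, respectively. At the starting position $\xi_k$, the outcome for $X^{(k-1)}$ was low or medium. So $\phi(X^{(k-1)})$ at that position fixes $\Psi_{\mathbf h}$, and $u_k\leq1/3$ there by \eqref{chain}.

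If the ray ends with a high outcome in stage $k$, then $u_k$ increases by at least one over the last step. Lemma~\ref{capacity} gives $\int_{D_k}|\nabla u_k|^2\geq c/(1+T)$. Otherwise $T-1$ stages ended with a medium outcome. In each of them $u_k$ increases by at least one between $\xi_k$ and $\xi_{k+1}$, so $\int_{D_k}|\nabla u_k|^2\geq c/(72J+T)$. By the choice of $T$, in both cases
\[
\sum_k\int_{D_k}|\nabla u_k|^2\geq c/\sqrt J .
\]
By \eqref{apart} and Step 1, Lemma~\ref{gradient} applies to the even stages of all rays together, and likewise to the odd stages. Hence the number of complete rays in $\mathbf h$ is at most $c\sqrt J\,\om(H)$, with an absolute constant $c$. We multiply by $\|\Psi_{\mathbf h}\|^2$, sum over $\mathbf h$ and use \eqref{cost}, obtaining
\[
\sum_j\pi_j\leq c\sqrt J\,\big(1+(\Psi|H\Psi)\big).
\]
Now \eqref{probability} gives \eqref{keybound}. If $\sqrt J\geq c_0(1+E)$, then $\sum_j\om(X_j(\vx_j))\geq J$ on $S_E$, hence on its closure. This proves \eqref{oneoff}.
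\end{proof}

\section{Integrability of Detectors}\label{integrability}

Probes are strictly local, so they can respond in the vacuum, and they cannot be summed over all of space. The next lemma connects them with operators which annihilate $\Omega$ exactly.

\begin{lemma}\label{cover}
Let $q\in\nat$ and $p=(s+3)(q+1)$. For large $\rho$ the following holds. If $C=C^*\in\mfd$, $\nor{C}_{\rho,p}\leq1$ and $\Lip(C)\leq1$, then there is $G=G^*\in\mfd$ such that
\begin{itemize}
\item[(a)] $\|C(1-G)\|\leq\rho^{-q}$;
\item[(b)] $\|G\|\leq1$, $\Lip(G)\leq1$, and $d_r(G)\leq r^{-2p}$ for $r\geq3\rho$;
\item[(c)] the Arveson spectrum of $G$ lies in $\{|k|\leq\rho^{-1/4}\}$;
\item[(d)] $X\leq\frac12+96(1-G)^2$ for some probe $X$ of size $12\rho$.
\end{itemize}
\end{lemma}

We call $G$ a \emph{cover} of $C$ at scale $\rho$. By (b), it has itself a cover at scale $3\rho$.

\begin{proof}
Choose $B=B^*\in\mfa(\rho)$ with $\|B-C\|\leq\rho^{-p}$; the distance is attained by weak compactness. Then $\|B\|\leq2$ and $\|B\Omega\|\leq\rho^{-p}$. With $\sigma=\rho^{4/5}$ and $\eps=\rho^{-p}$ we set
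\[
v(y)=(e^{-|y|/\sigma}-e^{-\rho/\sigma})_+,\qquad Z=B^2(v)+\eps,\qquad Q=1-\eps Z^{-1}\in\mfa(2\rho).
\]
As in Lemma~\ref{amplify}, $\pm\sigma\pa_nZ\leq B^2(v)+c\rho^{s+1}e^{-\rho/\sigma}\leq Z$ for $|n|\leq1$. Since $\pa_nQ=\eps Z^{-1}(\pa_nZ)Z^{-1}$, we get $\Lip(Q)\leq1/\sigma$. From $0\leq Q\leq B^2(v)/\eps$ we get $\om_0(Q)\leq c\rho^{s+1-p}\leq c\rho^{-q-1}$. So $Q$ is a slow detector of size $2\rho$.

Let $\Phi=(1-Q)\Psi$ with $\|\Psi\|=1$. Then
\begin{equation}\label{small}
\int v(y)\|B(y)\Phi\|^2dy\leq(\Phi|Z\Phi)\leq\rho^{-p}.
\end{equation}
Let $|y|\leq\sqrt\rho$ and suppose that $\delta=\|C(y)\Phi\|\geq4\rho^{-p}$. For $|y'-y|\leq\delta/2$ we have $\|B(y')\Phi\|\geq\delta/4$ and $v(y')\geq1/2$. So \eqref{small} gives $\delta^{s+3}\leq c\rho^{-p}$. We conclude that
\begin{equation}\label{translates}
\|C(y)(1-Q)\|\leq c\rho^{-q-1}\qquad\text{for }|y|\leq\sqrt\rho .
\end{equation}

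Fix a Schwartz function $f\geq0$ with $\int f=1$ and $\supp\hat f\subset\{|k|\leq1\}$. We define
\[
G=Q(f_\rho)-\om_0(Q),\qquad f_\rho(y)=\rho^{-(s+1)/4}f(\rho^{-1/4}y).
\]
Then (c) holds, and $G\Omega=0$ by the gap. Part (a) follows from \eqref{translates}, the bound on $\om_0(Q)$ and the rapid decrease of $\int_{|y|>\sqrt\rho}f_\rho$. For $r\geq3\rho$ and any $N$ we have $d_r(G)\leq\int_{|y|>r/3}f_\rho\leq c_Nr^{-N}$. This gives almost locality and the last bound in (b); the other two are clear. Finally, $\|G-Q\|\leq c\rho^{1/4}/\sigma+\om_0(Q)$ tends to zero with growing $\rho$, so (d) follows from Lemma~\ref{amplify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detectors}\,(a)]
Given $E$, choose $J$ with $\sqrt J\geq c_0(E+2)$ and take $M$ from Proposition~\ref{key}. Put $K=J^s$, $q=sK$ and $p=(s+3)(q+1)$. Fix a finite set $\Lambda\subset\ZZ^s$ and define
\[
N(\rho,E')=\sup\sum_{x\in\Lambda}|(\Psi|C_x(x)\Psi)|\leq|\Lambda| .
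\]
The supremum is over unit vectors $\Psi\in P_{E'}\hil$ and self-adjoint $C_x\in\mfd$ with $\nor{C_x}_\rho\leq1$. Every $\vp\in\TT_{E,1}$ is a combination of four positive elements of $\TT_{E,1}$. So it suffices to show that $N(\rho,E)\leq c\rho^s$ for large $\rho$, uniformly in $\Lambda$; the other $\rho\geq1$ follow by monotonicity.

We will find an integer $\lambda\geq18$ such that, for large $\rho$,
\begin{equation}\label{recursion}
N(\rho,E')\leq c\rho^s+\tfrac12\lambda^{-s}N',\qquad N'=N(\lambda\rho,E''),
\end{equation}
whenever $E''=E'+(K+1)\rho^{-1/4}\leq E+1$. This is enough. Indeed, for large $\rho$ the energy increments at the scales $\lambda^i\rho$ add up to less than one. Iteration gives $N(\rho,E)\leq2c\rho^s+(2\lambda^s)^{-i}|\Lambda|$ for all $i$.

\medskip\noindent\emph{Step 1: Reduction to covers.} By \eqref{regular} and \eqref{norms}, at the price of a constant factor $c_1$ we may replace the hypothesis on $C_x$ by $\nor{C_x}_{2\rho}\leq1$ and $\Lip(C_x)\leq1$. Let $G_x$ be a cover of $C_x$ at scale $2\rho$. The operator $C_x-G_xC_xG_x\in\mfd$ has norm at most $2\rho^{-q}$, and its norm $\nor{\cdot}_{6\rho}$ is at most $10$. Hence
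\[
\nor{C_x-G_xC_xG_x}_{\lambda\rho}\leq\max\{2\rho^{-q},10(6/\lambda)^p\}.
\]
Since $p>s$, we can fix $\lambda$ so that this is at most $\lambda^{-s}/(4c_1)$ for large $\rho$. These differences then contribute at most $\frac14\lambda^{-s}N'$ to \eqref{recursion}. It remains to estimate $\sum_x\|G_x(x)\Psi\|^2$.

Let $G_x'$ be a cover of $G_x$ at scale $6\rho$, with its probe $X_x$ of size $72\rho$. By \eqref{norms} and Lemma~\ref{cover}\,(a), (b), for large $\rho$,
\begin{equation}\label{two}
\nor{G_x^2}_{\lambda\rho}\leq3,\qquad\nor{G_x(1-G_x')^2G_x}_{\lambda\rho}\leq\max\{\rho^{-2q},c\rho^{-p}\}=\rho^{-2q}.
\end{equation}
From now on $G_x,G_x',X_x$ denote the operators translated to $x$. We split $\Lambda$ into its $(72M\rho)^s$ residue classes modulo $72M\rho$ and consider one class $\Lambda'$. Using Lemma~\ref{cover}\,(b) with $r=|x-y|/3$, we obtain for $x\in\Lambda'$
\begin{equation}\label{commutators}
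\sum_{y\in\Lambda'\setminus\{x\}}\big(\|[G_x,G_y]\|+\|[G'_x,G_y]\|\big)\leq\rho^{-q}.
\end{equation}
Let $W_0=1$ and $W_j=\sum\|G_{x_j}\cdots G_{x_1}\Psi\|^2$, where the sum is over $j$-tuples of distinct points of $\Lambda'$. We need to bound $W_1$, and we do so by estimating $W_K$ from both sides.

\medskip\noindent\emph{Step 2: Lower bound.} This step adapts the commutator argument of \cite[Lemma 2.2]{Bu90}. Let $\Phi=G_{x_{j-1}}\cdots G_{x_1}\Psi$ and $\mathcal N=\sum_xG_x^2$, with $x$ ranging over $\Lambda'\setminus\{x_1,\dots,x_{j-1}\}$. For $x\neq y$,
\[
(G_x^2\Phi|G_y^2\Phi)=(G_yG_x\Phi|G_xG_y\Phi)+(G_x\Phi|[G_x,G_y]G_y\Phi).
\]
With \eqref{commutators} it follows that $\|\mathcal N\Phi\|^2\leq\sum_{x\neq y}\|G_yG_x\Phi\|^2+2\sum_x\|G_x\Phi\|^2$. We sum $(\Phi|\mathcal N\Phi)\leq\|\Phi\|\|\mathcal N\Phi\|$ over $x_1,\dots,x_{j-1}$ and obtain
\[
W_j^2\leq W_{j-1}(W_{j+1}+2W_j).
\]
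Thus the ratio $W_j/W_{j-1}$ drops by at most $2$ in each step, and
\begin{equation}\label{lower}
W_K\geq(W_1-2K)^K\qquad\text{if }W_1>2K .
\end{equation}

\medskip\noindent\emph{Step 3: Upper bound.} Among $K=J^s$ distinct points of $\Lambda'$, some coordinate takes at least $J$ values. The vector $\Phi=G_{x_K}\cdots G_{x_1}\Psi$ has energy at most $E+1$. So \eqref{oneoff} gives an $i$ with $(\Phi|X_{x_i}\Phi)\geq\|\Phi\|^2$. By Lemma~\ref{cover}\,(d),
\[
W_K\leq192\sum_{i=1}^K\sum_{x_1,\dots,x_K}\|(1-G'_{x_i})G_{x_K}\cdots G_{x_1}\Psi\|^2 ,
\]
where the points are again distinct. We commute $1-G'_{x_i}$ to the right until it stands next to $G_{x_i}$. This produces at most $K$ terms. Each arises from $G_{x_K}\cdots G_{x_1}$ by changing one factor: either $G_{x_i}$ into $(1-G'_{x_i})G_{x_i}$, or some $G_{x_l}$ with $l>i$ into $[G_{x_l},G'_{x_i}]$.

We sum the squared norm of such a term first over $x_K$, then over $x_{K-1}$, and so on. All intermediate vectors lie in $P_{E''}\hil$, by Lemma~\ref{cover}\,(c). By \eqref{two} and \eqref{commutators}, an unchanged factor contributes at most $3N'$, and the changed one at most $\rho^{-2q}(1+N')$. Thus $W_K\leq c\rho^{-2q}(1+N')^K$. Together with \eqref{lower} and $q=sK$, this gives
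\[
W_1\leq2K+c\rho^{-2s}(1+N').
\]
Summation over the residue classes yields $\sum_{x\in\Lambda}\|G_x\Psi\|^2\leq c\rho^s+c\rho^{-s}N'$. For large $\rho$ we arrive at \eqref{recursion}.
\end{proof}

\section{Verification of Condition $\Lsh$}\label{verification}

\subsection{Polynomial Energy Bounds}

Fix $E$. Take $q\geq2s+2$ so large that Theorem~\ref{detectors}\,(a) holds with $p=(s+3)(q+1)$. Let $C$ be as in Lemma~\ref{cover} and let $G$ be its cover at scale $\rho$. The operator $C-G^2CG^2$ has norm at most $4\rho^{-q}$, and its norm $\nor{\cdot}_{3\rho}$ is bounded by a constant. By \eqref{norms}, its norm $\nor{\cdot}_{3\rho^2}$ is at most $c\rho^{-q}$. Theorem~\ref{detectors}\,(a) gives
\begin{equation}\label{sandwich}
\|C-G^2CG^2\|_{E,1}\leq c\rho^{-2}.
\end{equation}
Moreover, $G$ maps $P_E\hil$ into $P_{E+1}\hil$. So for any $Y\in\mfa$ the Cauchy-Schwarz inequality yields
\begin{equation}\label{middle}
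\|GYG\|_{E,1}\leq\|P_{E+1}YP_{E+1}\|\,\|G^2\|_{E,1}\leq c\rho^s\|P_{E+1}YP_{E+1}\| .
\end{equation}
We take $Y=GCG$. The assumptions on $C$ are removed by passing to real and imaginary parts, using \eqref{regular} at energy $E+2$, and normalizing. After adjusting the constant to include small $\rho$, we have
\begin{equation}\label{interpolation}
\|C\|_{E,1}\leq c\big(\rho^s\|P_{E+2}CP_{E+2}\|+\rho^{-2}\nor{C}_{1,p}\big),\qquad C\in\mfd,\ \rho\geq1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{detectors}\,(c)]
We may assume that $l\in\nat$, $A=A^*\in\mfa_{\rm c}(r)$ and $\|R^lAR^l\|\leq1$. Choose a real $h\in C_0^\infty(-1,1)$ such that $\hat h$ has no zeros in $[-1,1]$. Then $A(g)=F(g_1)$, where $F=A(h)\in\mfa_{\rm c}(r+1)$ and $\hat g_1=\hat g/\hat h$.

We first bound the powers of $F$, as is customary for fields with energy bounds \cite{FH81}. The $k$-fold commutator of $H$ with $F$ is $i^kA(h^{(k)})$, and $\|R^lA(h^{(k)})R^l\|\leq\|h^{(k)}\|_1$. Commuting $(1+H)^{j+l}$ through $F$, we get $\|R^{-j}FR^{j+2l}\|\leq c_j$ for all integers $j\geq0$. Hence $\|F^{s+2}P_{E+2}\|\leq c$.

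Write $F$ as a finite sum $\sum_{j\geq0}F_j$, where $F_0$ is the spectral part with $|F|\leq1$, and $F_j$, $j\geq1$, the part with $2^{j-1}<|F|\leq2^j$. Then $F_j\in\mfa(r+1)$, $\|F_j\|\leq2^j$ and $\|F_jP_{E+2}\|\leq c2^{-(s+1)j}$. The operators $C_j=(F_j-\om_0(F_j))(g_1)$ belong to $\mfd$, add up to $A(g)$, and satisfy
\[
\|P_{E+2}C_jP_{E+2}\|\leq c2^{-(s+1)j},\qquad\nor{C_j}_{1,p}\leq c2^j .
\]
Estimate \eqref{interpolation} with $\rho=2^j$ gives $\|C_j\|_{E,1}\leq c2^{-j}$. Summation over $j$ completes the proof.
\end{proof}

\subsection{Approximation by Energy-Decreasing Operators}

For $\kappa>0$, let $\LL_\kappa$ be the set of almost local operators whose Arveson spectrum is a compact subset of one of the two half-spaces $\{k\,|\,n_{1,\pm}\cdot k\leq-\kappa\}$. These operators are energy-decreasing and have finite Lipschitz constants. The description of the spectrum condition by the left ideal of such operators goes back to Doplicher \cite{Do65}. The point of the next lemma is that a fixed $\kappa>0$ suffices.

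\begin{lemma}\label{rigid}
For every $E$ there is $\kappa>0$ with the following property. If $\om\in\overline S_E$ and $\om(B^*B)=0$ for all $B\in\LL_\kappa$, then $\om(C^2)=0$ for all $C=C^*\in\mfd$ with $\Lip(C)<\infty$.
\end{lemma}

\begin{proof}
Choose $J$ with $\sqrt J\geq c_0(E+2)$, take $M$ from Proposition~\ref{key}, and put $\kappa=(24aJM)^{-2}$. Suppose that $\om(C^2)>0$. After rescaling $C$, Lemma~\ref{cover} with $q=1$ provides a cover $G$ of $C$ at scale $\rho$, and a cover $G'$ of $G$ at scale $3\rho$. Let $X$ be the probe of size $\rho'=36\rho$ belonging to $G'$. Here we let $\rho$ be large depending also on $\om(C^2)$, and such that $\rho^{-1/4}\leq\kappa$.

We have $\om(G^2)^{1/2}\geq\om(C^2)^{1/2}-1/\rho$. The state $\om'=\om(G\,\cdot\,G)/\om(G^2)$ lies in $\overline S_{E+1}$. It vanishes on $B^*B$ for $B\in\LL_{2\kappa}$, because then $BG\in\LL_\kappa$. Also
\begin{equation}\label{on}
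\om'(X)\leq\frac12+\frac{96}{\rho^2\,\om(G^2)}\leq\frac23 .
\end{equation}

Let $n=n_{1,\pm}$, $V=e^{i\tau X(\vx)}$ and $F(t)=e^{2i\kappa t}\om'(V^*V(tn))$. If $\hat h\in C_0^\infty(-\infty,-2\kappa)$, then $\int h(t)V(tn)dt$ is a norm limit of elements of $\LL_{2\kappa}$. So $F$ contains no negative frequencies. Its Poisson integral is therefore holomorphic in the upper half-plane and bounded by $\sup|F|=F(0)=1$. As $F'$ is bounded and continuous on $\real$, we may differentiate along the imaginary axis at zero, and obtain $\operatorname{Re}\,iF'(0)\leq0$. By \eqref{duhamel},
\[
-2\kappa\leq\om'(-iV^*\pa_nV)\leq\tau\,\om'(\pa_nX(\vx))+\frac{a^2\tau^2}{2\rho'^2},\qquad\tau\in\real .
\]
Thus $|\om'(\pa_nX(\vx))|\leq2a\sqrt\kappa/\rho'$ for both choices of $n$, and $|\pa_1\om'(X(\vx))|\leq1/(6JM\rho')$. With \eqref{on} we get $\om'(X(jM\rho'\vec e_1))\leq5/6$ for $j=1,\dots,J$. This contradicts \eqref{oneoff}.
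\end{proof}

\begin{proof}[Proof of Theorem \ref{detectors}\,(b)]
The seminorms $\|\cdot\|_{E,1}$ increase with $E$, so we may fix $E$. Let $\kappa$ be given by Lemma~\ref{rigid} for the energy $E+2$. By \eqref{regular} and linearity, we may assume that $C$ satisfies the hypotheses of Lemma~\ref{cover} at all scales. By \eqref{sandwich} it suffices to approximate $G^2CG^2$, where $G$ is a cover of $C$ at a fixed large scale $\rho$ with $\rho^{-1/4}\leq\kappa$.

Let $\eps>0$. By Lemma~\ref{rigid}, the compact set $\{\om\in\overline S_{E+2}\,|\,\om(G^2)\geq\eps^2\}$ is covered by the open sets $\{\om(B^*B)>1\}$, $B\in\LL_\kappa$. So there are $B_1,\dots,B_m\in\LL_\kappa$ with
\begin{equation}\label{finite}
\|G\Phi\|^2\leq\eps^2\|\Phi\|^2+\sum_i\|B_i\Phi\|^2,\qquad\Phi\in P_{E+2}\hil .
\end{equation}
Let $\mathfrak J$ be the norm closed left ideal generated by $\LL_\kappa$. It is invariant under translations. Choose $g\in\mathcal G_1$ with $g\geq0$ and $\int g=1$; being analytic, $g$ is positive almost everywhere. For $\delta>0$ we put
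\[
Z=\sum_i(B_i^*B_i)(g),\qquad Y_\delta=\delta(Z+\delta)^{-1},\qquad S=Y_\delta(g).
\]
These integrals converge in norm, so $Z$, $1-Y_\delta$ and $1-S$ lie in $\mathfrak J$. Moreover $\|S\|\leq1$, and $S$ maps $P_{E+1}\hil$ into $P_{E+2}\hil$.

For unit vectors $\Psi$ we have $\int g(t)\|B_i(t)Y_\delta\Psi\|^2dt\leq\delta$. The functions $t\mapsto\|B_i(t)Y_\delta\Psi\|$ have a common Lipschitz constant. Hence $\|B_i(t)Y_\delta\|\to0$ for each $t$ as $\delta\to0$, and $\|B_iS\|\to0$ by dominated convergence. For small $\delta$, \eqref{finite} gives $\|GSP_{E+1}\|\leq2\eps$. Approximating $G(1-S)\in\mathfrak J$ in norm, we find $D\in\operatorname{span}\mfa\LL_\kappa$ with
\[
\|D\|\leq3,\qquad\|(G-D)P_{E+1}\|\leq3\eps .
\]
Since $\LL_\kappa G\subset\LL_{\kappa/2}$, we have $DG\in\mfl$, and so $GD^*CDG\in\mfc$. By \eqref{middle},
\[
\|G^2CG^2-GD^*CDG\|_{E,1}\leq c\rho^s\|P_{E+1}(GCG-D^*CD)P_{E+1}\|\leq12c\rho^s\eps .
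\]
As $\rho$ is fixed and $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusions and Outlook}\label{conclusions}

For $s\geq2$, the hypotheses $V$, $\Lone$ and $\Lsh$ of \cite{Dy08} hold in every vacuum representation with a mass gap. This includes the even part of the massive free field, for which Condition $\Lone$\,(b) was left as a conjecture there and Condition $\Lsh$ was not expected. It also includes the vacuum sectors of massive theories with charged particles.

The power $r^s$ in Corollary~\ref{uniform} cannot be lowered, as one sees by translating a fixed observable inside the double cone. We have not determined how the constants grow with $E$. Bubbles of a second vacuum, with energy proportional to their surface, suggest $E^{s/(s-1)}$, but our proof does not give a polynomial bound. Nor does Corollary~\ref{particles} cover $s=1$ or theories without a gap. In these cases Condition $\Lone$ is not available in general, by Theorem~\ref{main}, and a different argument is required.

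\appendix
\section{Failure of Condition $\Lone$ in One Space Dimension}

The model below is the dual net of the even free field, constructed by M\"uger \cite{Mu98}. It has a second vacuum, which fills the interval between two distant particles.

\begin{proposition}\label{line}
For $s=1$ there is a Poincar\'e covariant theory which satisfies Condition $M$ and violates Condition $\Lone$\,(a) for every $\mu>0$.
\end{proposition}

\begin{proof}
Let $\mathfrak F(W)$ be the wedge algebras of the massive scalar free field. Let $\Theta$ be the parity of the particle number, and $\hil$ the even part of Fock space. Write a double cone as the intersection $\mathcal O=W_L\cap W_R$ of a left and a right wedge. Let $\mfa(\mathcal O)$ be the intersection of the restrictions to $\hil$ of the even parts of $\mathfrak F(W_L)$ and $\mathfrak F(W_R)$. This net is local and covariant, contains the even free field net, and satisfies Condition $M$.

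The free field has the split property for wedges \cite[Section 4]{BL04}. Consequently there are even unitaries $U_L\in\mathfrak F(W_L)$ and $U_R\in\mathfrak F(W_R)$ with $U_LU_R=\Theta$ \cite[Section 2.2]{Mu98}. On $\hil$ we have $U_L=U_R^*$, so this operator belongs to $\mfa(\mathcal O)$. On Fock space, $U_L$ commutes with local operators far to its right, and anticommutes with odd local operators far to its left. By cyclicity there is an even local operator $Y$ of the free field with $\beta=(\Omega|U_LY\Omega)\neq0$. We put $A=U_LY$.

Let $F$ be an odd, almost local operator of the free field with compact Arveson spectrum and $\|F\Omega\|=1$. The vectors $\Psi_d=F(0,-d)F(0,d)\Omega$ lie in $P_E\hil$ for a fixed $E$. By locality, irreducibility and clustering, $(F^*F)(0,-d)(F^*F)(0,d)$ tends weakly to $1$ as $d\to\infty$. Hence $\|\Psi_d\|\to1$. Commuting $A(y)$ to the right, we obtain $(\Psi_d|A(y)\Psi_d)\to-\beta$ for every $y$. Thus for $g\in\mathcal G_\mu$ with $\int g=1$, and every $\vx$,
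\[
(\Psi_d|(A-\beta)(g)(\vx)\Psi_d)\to-2\beta .
\]
By Fatou's lemma $\|(A-\beta)(g)\|_{E,1}=\infty$, although $A-\beta$ is local and has vanishing vacuum expectation value.
\end{proof}

\end{document}
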